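\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fW}{{}^{\mathrm f}W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\sgn}{sgn}

\title{Exotic canonical bases and the second generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hecke category of type $\widetilde A_{n-1}$ has a one-parameter deformation, called the exotic Hecke category.
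Elias and Hazi conjectured that, at a $p$-th root of unity, its antispherical canonical basis is the second generation of tilting characters in the sense of Lusztig and Williamson.
We disprove this conjecture for $n\ge4$ by showing that the exotic basis differs from the Kazhdan--Lusztig basis inside the lowest $p^2$-alcove whenever $p\ge 2n$.

We then show that the conjecture cannot be repaired by adjusting the range or the parameter.
For $n\ge 9$ and $p\ge 2n$, no complex value of the parameter reproduces the $p$-canonical basis on the lowest $p^2$-alcove, although the second generation is meant to do so on the lowest $p^3$-alcove.
Both results follow from closed formulas for two families of local intersection forms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

For $p>n$, the characters of the tilting modules of $\mathrm{SL}_n$ in characteristic $p$ are determined by the $p$-canonical basis of the antispherical module \cite{AMRW}.
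Lusztig and Williamson \cite{LW} proposed to approximate this basis by a sequence of simpler bases, called generations.
The $r$-th generation should be correct on the lowest $p^{r+1}$-alcove when $p$ is large.
The first generation is the Kazhdan--Lusztig basis, and its expected range is a conjecture of Andersen \cite{And}.
No general construction of the second generation is given in \cite{LW}.

Elias \cite{Eli17} introduced the exotic realization, in which the affine Cartan matrix of type $A$ is deformed by a parameter.
Elias and Hazi \cite{EH} recently proved that its Hecke category at a root of unity has a self-similarity like that of the Hecke category in characteristic $p$.
They conjectured that the resulting canonical basis, which is defined in characteristic zero, is the second generation \cite[Conjecture C]{EH}.

In this paper, we show that this conjecture is false.
For large $p$, the exotic basis departs from the first generation too early.
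In rank $n\geq 9$ it also departs from the $p$-canonical basis at weights of size at most about $p^2/2$, in place of the predicted $p^3$.
The following subsections make these statements precise.

\subsection{Exotic canonical bases}

Let $W$ be the affine symmetric group of type $\widetilde A_{n-1}$, $n\ge3$.
Let $\fW$ be the set of minimal representatives for $\mathfrak S_n\backslash W$.
For $x\in\fW$, put
\[
\height(x)=\left\lfloor \frac{x^{-1}(n)-x^{-1}(1)}{n}\right\rfloor .
\]
This is the number of hyperplanes for the highest root that separate the alcove of $x$ from the fundamental alcove.
Thus, for $p\ge n$, the weight $x\cdot_p0$ lies in the lowest $p^{r+1}$-alcove if and only if $\height(x)<p^r$.

The exotic realization is defined over $\Z[t^{\pm1}]$; see Subsection \ref{sub:hecke} and Appendix \ref{app}.
Specializing $t$ to $\tau\in\C^\times$ gives a canonical basis $\{{}^\tau d_x\}_{x\in\fW}$ of the antispherical module.
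For $\tau=1$ it is the Kazhdan--Lusztig basis $\{d_x\}$.
Specializing $t$ to $1\in\mathbb F_p$ gives the $p$-canonical basis $\{{}^pd_x\}$.

\begin{theorem}[Subsection \ref{sub:proofs}]\label{thm:A}
Let $n\ge4$, and let $\zeta$ be a primitive $l$-th root of unity with $l\ge2$.
There exists $x\in\fW$ with $\height(x)<l/2+n$ such that ${}^\zeta d_x\ne d_x$.
\end{theorem}

\begin{theorem}[Subsection \ref{sub:proofs}]\label{thm:B}
Let $n\ge9$, and let $p$ be an odd prime.
For every $\tau\in\C^\times$, there exists $x\in\fW$ with $\height(x)<p/2+n$ such that ${}^\tau d_x\ne{}^pd_x$.
\end{theorem}

Every Cartan matrix of a complex realization of $W$ becomes an exotic one after rescaling the roots.
Hence Theorem \ref{thm:B} applies to all complex realizations.

\subsection{Generations}

The generations $\{{}^pd^{\,r}_x\}$ are specified by their expected properties \cite[Section 2]{LW}.
We need only the following ones:
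\begin{enumerate}
\item[(a)] ${}^pd^{\,1}_x=d_x$;
\item[(b)] if $\height(x)<p^r$, then ${}^pd^{\,r}_x={}^pd^{\,r+1}_x=\cdots$;
\item[(c)] for $p$ large, the stable value in (b) is ${}^pd_x$.
\end{enumerate}
The conjecture of Elias and Hazi states that ${}^pd^{\,2}_x={}^\zeta d_x$ for all $x$, where $p$ is an odd prime and $\zeta$ is a primitive $p$-th root of unity.
The two theorems immediately give the following.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item For $n\ge4$ and $p\ge2n$, the equality ${}^pd^{\,2}={}^\zeta d$ is incompatible with \textup{(a)} and \textup{(b)}.
\item For $n\ge9$, it is incompatible with \textup{(b)} and \textup{(c)}.
This remains so if \textup{(b)} is required only for $r=2$ and $\height(x)<p/2+n$.
\end{enumerate}
\end{corollary}

Part (2) makes no assumption on the first generation.
This matters, because our computations at $t=1$ also contradict Andersen's conjecture, so that (a)--(c) cannot all hold.
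We claim no priority for that consequence.
Counterexamples to the related conjecture of James are known \cite{Wil,Spe,GLTV}.
Moreover, \cite{GLTV} reports an unpublished family proposed by Mathas, and calculations of Speyer and Williamson on Andersen's conjecture in which Cartan matrices of type $A$ appear.

One might hope that the exotic basis accounts for such failures of the first generation.
It does account for the one behind Theorem \ref{thm:A}.
Theorem \ref{thm:B} shows that it does not account for all of them.

\subsection{Two determinants}

For $k\ge0$, put $(k)=1+t+\cdots+t^{k-1}$.
Given a word $\ul w$ and $y\in W$, let $G(\ul w,y)$ be the matrix of the local intersection form on light leaves of defect zero.
Its entries lie in $\Z[t^{\pm1}]$.
We write $\doteq$ for equality up to a unit of this ring.

\begin{theorem}[Propositions \ref{prop:cyc} and \ref{prop:noncyc}]\label{thm:det}
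\begin{enumerate}
\item For $n\ge4$ and $l\ge2$, there are a word $\ul w$ and $y\in\fW$ such that $\det G(\ul w,y)\doteq(l)$.
\item For $n\ge9$ and $k\ge2$, there are a word $\ul w$ and $y\in\fW$ such that $\det G(\ul w,y)\doteq(k)+(k-1)$.
\end{enumerate}
Every element of $\fW$ that is the product of a subexpression of $\ul w$ has height less than $l/2+n$ in \textup{(1)}, and at most $k+n-2$ in \textup{(2)}.
\end{theorem}

For $l=p$ and $k=(p+1)/2$, both determinants equal $\pm p$ at $t=1$.
They have no common complex zero, and this is the reason for Theorem \ref{thm:B}.

We compute the forms with the nil-Hecke formula of He and Williamson \cite{HW}.
The first matrix is a Temperley--Lieb Gram matrix, as in the dihedral calculus of Elias \cite{Eli16,Eli17}, with pairs of commuting reflections in place of single reflections.
The second is a similar matrix with one entry altered.
To alter it, we use Williamson's method of inserting an expression in Demazure operators into an intersection form \cite{Wil}.
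We pass between ranks by an affine form of pattern embedding; compare \cite{BiBr,WY}.

\subsection{Other parameters and ranks}

The second determinant also shows that, for each fixed $n\ge9$, the exotic basis differs from the Kazhdan--Lusztig basis at infinitely many parameters that are not roots of unity (Corollary \ref{cor:other}).
We do not settle the conjecture for $n=3$, nor the analogue of Theorem \ref{thm:B} for $4\le n\le8$.

\section{Preliminaries}

\subsection{Notations and conventions}\label{sub:notation}

We realize $W$ as the group of bijections $w\colon\Z\to\Z$ with $w(j+n)=w(j)+n$ and $\sum_{j=1}^nw(j)=\binom{n+1}2$.
For $i\in\Z$, the simple reflection $s_i=s_{i+n}$ exchanges $i$ and $i+1$.

We use periodic wiring diagrams.
In $w$, \emph{wire $j$} occupies position $w^{-1}(j)$.
Right multiplication by $s_i$ exchanges the wires in positions $i$ and $i+1$, and likewise their translates.
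It increases the length exactly when the left wire has the smaller label.
For $1\le j\le n$, we call $w^{-1}(j)$ the $j$-th \emph{bead} of $w$.
Then $w\in\fW$ if and only if the beads increase.
The largest bead is weakly increasing in the Bruhat order, and the smallest bead is weakly decreasing \cite[Theorem 8.3.7]{BB}.

Once an integer $c$ is fixed, the position $c+n\rho+u$ with $1\le u\le n$ is said to lie in \emph{row} $\rho$ and \emph{column} $u$.
The rows of the beads of any element add up to $-c$.

A subexpression $e$ of a word $\ul w=s_{i_1}\cdots s_{i_m}$ assigns a bit $0$ or $1$ to each letter.
A letter is decorated by $U$ or $D$ according as it is an ascent or a descent of the product of the earlier letters with bit $1$.
Thus each letter has one of the types $U0,U1,D0,D1$.
The defect is $\df(e)=\#U0-\#D0$.
If $e$ has product $y$, then $m-\ell(y)=\#U0+\#D0+2\#D1$, and so
\begin{equation}\label{eq:defect}
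\df(e)=2(\#U0+\#D1)-(m-\ell(y)).
\end{equation}
A subexpression without $D1$ is determined by its set of letters of type $U0$.

\subsection{Hecke categories}\label{sub:hecke}

Let $\mathcal A=\Z[t^{\pm1}]$ and $R=\mathcal A[X_1,\dots,X_n]$.
Define $X_j$ for all $j\in\Z$ by $X_{j+n}=tX_j$.
The group $W$ acts faithfully on $R$ by $w(X_j)=X_{w(j)}$.
Put
\[
\alpha_i=X_i-X_{i+1},\qquad \partial_i=\alpha_i^{-1}(1-s_i)\qquad(i\in\Z).
\]
Then $\partial_i^2=0$, $\partial_i\partial_{i+1}\partial_i=\partial_{i+1}\partial_i\partial_{i+1}$ and $\partial_{i+n}=t^{-1}\partial_i$.
For $f\in R$, we have
\begin{equation}\label{eq:leibniz}
\partial_if=\partial_i(f)+s_i(f)\partial_i,\qquad \partial_if\partial_i=\partial_i(f)\partial_i .
\end{equation}

The roots $\alpha_1,\dots,\alpha_n$ define the exotic realization.
Consider its diagrammatic Hecke category \cite{EW16,EW23}, with Bott--Samelson objects $B_{\ul w}$.
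We use the following standard facts; see \cite[Section 2]{EH} and \cite[Sections 3 and 4]{JW}.

For each subexpression $e$ of $\ul w$ with product $y$, there is a light leaf $LL_e\colon B_{\ul w}\to B_{\ul y}$, where $\ul y$ is a fixed reduced word for $y$.
Let $\overline{LL}_e$ be its flip.
Modulo morphisms factoring through $B_{\ul z}$ with $z<y$, we have $LL_e\circ\overline{LL}_{e'}=G_{e,e'}\cdot\mathrm{id}$ with $G_{e,e'}\in R$.
The matrix $G(\ul w,y)$ consists of the entries for which $e$ and $e'$ have defect zero.

Now specialize $\mathcal A$ to a field $K$, either by $t\mapsto\tau\in\C^\times$ or by $t\mapsto1\in\mathbb F_p$.
The indecomposable objects are, up to shift, objects $B_x$ indexed by $x\in W$.
\emph{The multiplicity of $B_y$ in $B_{\ul w}$ is the rank of $G(\ul w,y)$ over $K$.}

Let ${}^Kd_x$ be the image of the class of $B_x$ in the antispherical module.
These elements form a basis for $x\in\fW$.
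They vanish for $x\notin\fW$: the class of $B_x$ is a nonnegative combination of Kazhdan--Lusztig elements, each of which has all the left descents of $x$.

\begin{lemma}\label{lem:compare}
Let $y\in\fW$, and assume that $G(\ul w,y)$ has different ranks in two specializations $K$ and $K'$.
Then ${}^Kd_x\ne{}^{K'}d_x$ for some $x\in\fW$ that is the product of a subexpression of $\ul w$.
\end{lemma}

\begin{proof}
The image of the class of $B_{\ul w}$ in the antispherical module does not depend on the specialization.
Its expansion in the basis $\{{}^Kd_x\}$ involves only products of subexpressions, and the coefficients are the graded multiplicities of the $B_x$.
If the two bases agreed on all these elements, then so would the multiplicities of $B_y$.
\end{proof}

\subsection{The nil-Hecke formula}

Let $Q$ be the fraction field of $R$.
For $\Xi=\sum_z\xi_z z\in Q\rtimes W$, write $[z]\Xi=\xi_z$.
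Put
\[
D_y=\prod (X_b-X_a),
\]
where the product is over $1\le a\le n$ and $b>a$ with $y^{-1}(b)<y^{-1}(a)$.
If $\partial_{\ul y}$ is the product of the $\partial_i$ along a reduced word for $y$, then $[y]\partial_{\ul y}\doteq D_y^{-1}$.

For sets $U,U'$ of letters of $\ul w=s_{i_1}\cdots s_{i_m}$, define $\Xi(U,U')=E_1\cdots E_m$, where
\[
E_r=\begin{cases}
\alpha_{i_r}&\text{if $r$ lies in both sets},\\
1&\text{if $r$ lies in exactly one of them},\\
\partial_{i_r}&\text{otherwise}.
\end{cases}
\]
Expanding each $\partial_i$ expresses $[z]\Xi(U,U')$ as a sum over the subexpressions with product $z$ and with bit $0$ on $U\cup U'$.
Changing an integer $i_r$ by a multiple of $n$ only rescales the rows and columns of the matrix $(\Xi(U,U'))_{U,U'}$ by units.
We may therefore choose these integers freely.

\begin{proposition}[{cf.\ \cite{HW}}]\label{prop:HW}
Let $e,e'$ be subexpressions with product $y$ and without $D1$.
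Let $U,U'$ be their sets of letters of type $U0$.
Then
\[
G_{e,e'}=u_e\,u'_{e'}\,D_y\,[y]\Xi(U,U'),
\]
where $u_e$ and $u'_{e'}$ are units depending only on $e$ and $e'$, respectively.
\end{proposition}

\begin{proof}
This is the formula of \cite{HW}.
We include a proof because our realization is not balanced.

Each defining relation of the category involves a finite parabolic subgroup.
On such a subgroup, rescaling the roots by powers of $t$ gives the standard realization of type $A$.
Hence we have the usual functor to $R$-bimodules, with $B_s\mapsto R\otimes_{R^s}R$.
Up to units, the dots act by $f\otimes g\mapsto fg$ and $1\mapsto X_i\otimes1-1\otimes X_{i+1}$.
The merge acts by $f\otimes g\otimes h\mapsto f\partial_i(g)\otimes h$.
The split and the braid morphisms preserve $\mathbf1=1\otimes\cdots\otimes1$ up to units.

For any word, define a bimodule map to the nil-Hecke ring by
\[
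\op(f_0\otimes\cdots\otimes f_m)=f_0\partial_{i_1}f_1\cdots\partial_{i_m}f_m .
\]
By \eqref{eq:leibniz}, composing $\op$ with a merge gives $\op$, up to a unit.
We claim that the same holds for a braid morphism.
On the sub-bimodule generated by $\mathbf1$, this is the braid relation for the $\partial_i$, which settles the commuting case.
In $B_sB_{s'}B_s$, that sub-bimodule has a complement isomorphic to $B_s$, with a generator of polynomial degree $1$.
Both maps send this generator to an operator of degree $-2$ commuting with $R^s$.
Such an operator lies in $R+R\partial_s$, and so it is zero.
This proves the claim.

The light leaf $LL_e$ consists of dots on $U$, followed by merges and braid morphisms.
Hence, up to a unit, $\op\circ LL_e$ is obtained from $\op$ by replacing $\partial_{i_r}$ with $1$ for $r\in U$.
Up to a unit, $\overline{LL}_{e'}(\mathbf1)$ has the factor $X_i\otimes1-1\otimes X_{i+1}$ at each letter $s_i$ in $U'$, and $1\otimes1$ elsewhere.
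Since $X_i\partial_i-\partial_iX_{i+1}=1$, we obtain
\[
\op\bigl(LL_e\overline{LL}_{e'}(\mathbf1)\bigr)\doteq\Xi(U,U').
\]

Finally, $W$ acts faithfully on $R$.
Thus the map $[y]\op$ kills the image of any morphism factoring through $B_{\ul z}$ with $z<y$.
The coefficient of $y$ on the left is therefore $G_{e,e'}\,[y]\partial_{\ul y}$.
\end{proof}

\section{Adding fast wires}\label{sec:fast}

\subsection{Lifts}\label{sub:lifts}

Let $3\le n'\le n$ and $a=n-n'$.
We mark objects of rank $n'$ with a bar.
Fix $\bar x\in{}^{\mathrm f}\bar W$ and an integer $\bar c$ defining rows and columns.
Let $\rho^-$ and $\rho^+$ be the rows of the first and the last bead of $\bar x$.

For $\bar z\in\bar W$, we define its \emph{lift} $z\in W$ as follows:
\begin{itemize}
\item if bead $j\le n'$ of $\bar z$ lies in row $\rho$ and column $u$, then bead $j$ of $z$ lies in row $\rho$ and column $a+u$;
\item for $1\le i\le a$, bead $n'+i$ of $z$ lies in row $\rho^++i$ and column $a+1-i$.
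\end{itemize}
In rank $n$, rows and columns refer to the unique integer $c$ for which the rows add up to $-c$.
It does not depend on $\bar z$.
The lift $x$ of $\bar x$ belongs to $\fW$.

A wire is \emph{fast} if its label is congruent modulo $n$ to one of $n'+1,\dots,n$.
For $1\le j\le n'$, we identify wire $j+n'r$ in rank $n'$ with wire $j+nr$ in rank $n$.
This matches the inclusion $\bar R\subset R$.

By the monotonicity of the extreme beads, we have the following bound.
If $z'\le x$, if $g\in W$ preserves every row, and if $z'g\in\fW$, then
\begin{equation}\label{eq:height}
\height(z'g)\le\rho^+-\rho^-+a .
\end{equation}

\subsection{Subexpressions of a lift}

Let $\ul x$ be a reduced word for $x$.
Erasing the fast wires from its diagram leaves a reduced word $\bar{\ul x}$ for $\bar x$.
We call a letter of $\ul x$ fast if its crossing involves a fast wire.
The other letters are identified with those of $\bar{\ul x}$.

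\begin{lemma}\label{lem:fast}
\begin{enumerate}
\item Let $e$ be a subexpression of $\ul x$ whose product has each fast bead in the same row as $x$.
Then every fast letter has bit $1$.
\item The subexpressions $e$ with bit $1$ on every fast letter correspond bijectively to the subexpressions $\bar e$ of $\bar{\ul x}$.
The product of $e$ is the lift of the product of $\bar e$.
The fast letters have type $U1$, and the other letters have the same type in $e$ and $\bar e$.
\item Let $\bar z\le\bar x$, and let $U,U'$ be sets of letters of $\bar{\ul x}$.
For a suitable choice of the integers $i_r$, independent of $\bar z$, $U$ and $U'$, we have
\[
[z]\Xi(U,U')=F_z^{-1}\,[\bar z]\bar\Xi(U,U'),\qquad D_z\doteq F_zD_{\bar z}.
\]
Here $F_z$ is the product of the factors $X_b-X_j$ of $D_z$ with $n'<j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every prefix of $\ul x$ lies in $\fW$.
Hence, in $\ul x$, a wire $j\in[1,n]$ moves left only by crossing a wire congruent to one of $j+1,\dots,n$.

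We argue by descending induction on $j>n'$.
By the induction hypothesis, the wires congruent to $j+1,\dots,n$ follow the same paths in $\ul x$ and in $e$.
Erase them.
Then wire $j$ never moves left in $\ul x$.
In other words, no letter acts on its current position together with the position to its left.
It follows that wire $j$ in $e$ is never ahead of wire $j$ in $\ul x$.
It also follows that, once it falls behind, it cannot catch up.

It falls behind the first time that a letter moving wire $j$ in $\ul x$ has bit $0$.
At the end, the erased wires fill columns $1,\dots,n-j$, and bead $j$ of $x$ lies in column $n-j+1$.
By the assumption on rows, wire $j$ is not behind at the end.
Hence all of its letters have bit $1$.

(2) The fast wires follow the same paths in $e$ as in $\ul x$.
A fast wire always moves right when it crosses a wire that is not fast, so it crosses each such wire at most once.
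Hence the fast letters have type $U1$.
They do not change the relative order of the remaining wires, which gives the other assertions.

(3) For a letter that is not fast, choose $i_r$ so that the same two wires cross there as in $\bar{\ul x}$.
For a fast letter, choose $i_r$ so that the wire moving right has a label $j\in(n',n]$.
By (1) and (2), the terms in the expansions of the two coefficients correspond.
A letter that is not fast contributes the same factor to both.
A fast letter at which wire $j$ passes wire $b$ contributes $(X_b-X_j)^{-1}$.
These pairs $(j,b)$ represent exactly the inversions of $z$ that involve a fast wire.
\end{proof}

\section{A cyclotomic determinant}\label{sec:cyc}

\subsection{The word in rank four}

In this section, $n'=4$ and $m=l+1\ge3$.
Define blocks $A_r=s_1s_3$ for odd $r$ and $A_r=s_2s_4$ for even $r$.
Put
\[
\bar w_j=s_4A_1A_2\cdots A_j .
\]
Its beads are $(-j,\,2-j,\,3+j,\,5+j)$, so $\bar w_j\in{}^{\mathrm f}\bar W$.

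Call a wire \emph{high} if its label is $3$ or $4$ modulo $4$, and \emph{low} otherwise.
Each letter moves a high wire to the right across a low wire.
Thus the word is reduced, and $\bar w_j$ has no inversion between two high wires or between two low wires.

Let $\bar x=\bar w_m$ and $\bar y=\bar w_{m-2}$.
Between two occurrences of a letter, both of its neighbours occur.
Hence all reduced words for $\bar x$ differ from $\bar{\ul x}=s_4A_1\cdots A_m$ by commutations.
These affect neither the types of the letters nor the operators $\Xi$.

\begin{lemma}\label{lem:cyc}
The subexpressions of $\bar{\ul x}$ with product $\bar y$ and defect zero are $e_2,\dots,e_{m-1}$.
In $e_r$, both letters of $A_r$ have type $U0$, both letters of $A_{r+1}$ have type $D0$, and all other letters have type $U1$.
\end{lemma}

\begin{proof}
Let $e$ have product $\bar y$.
Define the \emph{cost} of a letter as $1$ minus the change it causes in the sum of beads $3$ and $4$.
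A letter with bit $0$ has cost $1$, and so does a letter acting on two wires of the same kind.
A crossing of a high and a low wire has cost $0$ if the high wire moves right, and cost $2$ otherwise.
The total cost is $4$.
By \eqref{eq:defect}, $\df(e)=2(\#U0+\#D1)-4$.

Suppose first that the initial letter $s_4$ has bit $0$, or that some block has two different bits.
Consider the first time this happens.
It costs at least $1$.
Afterwards the high wires occupy two adjacent residues, and each letter of the next block acts on two wires of the same kind.
That block costs $2$ and leaves the pattern of high and low wires unchanged.

In $\bar y$, high and low wires alternate, so a further block must follow.
One of its letters acts on a low wire lying to the left of a high wire, which costs at least $1$.
This exhausts the total cost.

Hence the first letter with bit $0$ has type $U0$, and only one block acts on wires of the same kind.
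The two letters of that block are ascents.
Neither can have bit $1$, since the resulting inversion would persist in $\bar y$.
Thus $\#U0\ge3$, and $\df(e)>0$.

Now suppose that the initial letter has bit $1$ and that the bits agree in each block.
Let $A_r$ be the first block with bits $0$.
Its letters have type $U0$, and it costs $2$.
So $r<m$, and the next block costs $2$ if its bits are $0$ and $4$ otherwise.
Its bits are therefore $0$, and all later bits are $1$.
If $r\ge2$, the letters of $A_{r+1}=A_{r-1}$ are descents of $\bar w_{r-1}$, and $e=e_r$.
If $r=1$, the letter $s_2$ of $A_2$ is an ascent, and the defect is positive.
\end{proof}

\subsection{The intersection form}

Apply Subsection \ref{sub:lifts} to $\bar x$, with $\bar c=-m-1$.
Let $x,y\in\fW$ be the lifts of $\bar x,\bar y$, and let $\ul w$ be a reduced word for $x$.

\begin{proposition}\label{prop:cyc}
We have $\det G(\ul w,y)\doteq(l)$.
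Every $z\in\fW$ with $z\le x$ satisfies $\height(z)<l/2+n$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:fast} and \ref{lem:cyc} and Proposition \ref{prop:HW}, it suffices to compute $\bar\Xi(A_r,A_{r'})$ for $2\le r,r'\le m-1$.
Let $P$ be the product of the $\partial_i$ along $s_4A_1\cdots A_{m-2}$.

If $|r-r'|=1$, the operator is $P$.
If $|r-r'|\ge2$, it contains a factor $\partial_i^2$ and vanishes.
If $r=r'$, then \eqref{eq:leibniz} shows that it is $P$ times
\begin{align*}
\partial_1\partial_3\bigl((X_2-X_3)(X_4-tX_1)\bigr)&=1+t&&\text{for even $r$},\\
\partial_2\partial_4\bigl((t^{-1}X_5-X_2)(X_3-X_4)\bigr)&=1+t^{-1}&&\text{for odd $r$}.
\end{align*}

After multiplying the rows with odd $r$ by $t$, we obtain a tridiagonal matrix of size $l-1$.
Its diagonal entries are $1+t$, and opposite off-diagonal entries have product $t$.
Since
\begin{equation}\label{eq:rec}
(j+1)=(1+t)\,(j)-t\,(j-1),
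\end{equation}
such a matrix of size $j$ has determinant $(j+1)$.

Finally, $\rho^-=0$ and $\rho^+=\lfloor(2l+7)/4\rfloor$.
The height bound follows from \eqref{eq:height}.
\end{proof}

\section{A non-cyclotomic determinant}\label{sec:noncyc}

\subsection{The word in rank three}\label{sub:three}

In this section, $n'=3$ and $k\ge2$.
Let
\[
\bar{\ul x}=s_3s_4\cdots s_{2k+2},\qquad \bar z_0=s_3s_4\cdots s_{2k-1},\qquad \bar C=\bar z_0\langle s_{2k},s_{2k+1}\rangle .
\]
We refer to the letters of $\bar{\ul x}$ by their indices $3,\dots,2k+2$.
In this word, wire $3$ moves right across the wires $4,5,7,8,10,11,\dots$ in turn.
The word is reduced and admits no braid move, so it is the only reduced word for its product $\bar x$.
The beads of $\bar x$ are $(1-k,\,2-k,\,2k+3)$, and those of $\bar z_0$ are $(2-k,\,4-k,\,2k)$.

Take $\bar c=2k-1$.
The beads $1,2,3$ of $\bar x$ lie in rows $-k,-k,1$.
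The beads $1,2,3$ of $\bar z_0$ lie in rows $-k,1-k,0$ and columns $3,2,1$.
Hence $\bar z_0$ is the minimal element of $\bar C$, the coset $\bar C$ is contained in ${}^{\mathrm f}\bar W$, and $\bar x\notin\bar C$.

\begin{lemma}\label{lem:three}
The subexpressions of $\bar{\ul x}$ with product in $\bar C$, with exactly one $U0$ and with no $D1$, are those whose $U0$ is the letter $2j+2$ for some $2\le j\le k$.
\end{lemma}

\begin{proof}
A subexpression without $D1$ never removes an inversion.
If the $U0$ has an odd index, the next letter inverts wires $1$ and $2$.
If it has index $4$, the letters $5$ and $6$ have type $U1$, and the latter inverts wires $2$ and $3$.
In both cases the product is not in ${}^{\mathrm f}\bar W$, hence not in $\bar C$.

For $j=k$, the product is $\bar z_0s_{2k}s_{2k+1}\in\bar C$.
Let $2\le j<k$.
The word obtained by omitting the letters $2j+2$ and $2j+4$ is related to the analogous word for $j+1$ by a braid move, as long as $j+1<k$.
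For $j=k-1$, it is a reduced word for $\bar z_0s_{2k+1}$.
So all these words are reduced words for $\bar z_0s_{2k+1}\in\bar C$.
The letter $2j+4$ follows $s_{2j}s_{2j+1}s_{2j}$ and equals $s_{2j+1}$, so it has type $D0$.
\end{proof}

For $2\le j,j'\le k$, put $\bar\Xi_{j,j'}=\bar\Xi(\{2j+2\},\{2j'+2\})$.
This is symmetric in $j$ and $j'$.
Put $\Theta=\partial_3\partial_4\cdots\partial_{2k-1}$.

\begin{lemma}\label{lem:ops}
We have $\bar\Xi_{j,j'}=0$ for $|j-j'|\ge2$.
For $2\le j<k$,
\[
\bar\Xi_{j,j+1}=t^{j-k+1}\,\Theta\,\partial_{2k+1},\qquad
\bar\Xi_{j,j}=-(1+t)\,t^{j-k}\,\Theta\,\partial_{2k+1}.
\]
Moreover, $\bar\Xi_{k,k}=\Theta\,\partial_{2k}\partial_{2k+1}\,(X_{2k+2}-tX_{2k})$.
\end{lemma}

\begin{proof}
The last formula is the definition.
Let $2\le j<k$ and $i=2j$.
We examine the factors with indices $i,\dots,i+4$, using $\partial_{i+3}=t^{-1}\partial_i$.

For $j'\ge j+2$, they give $t^{-2}\partial_i\partial_{i+1}\partial_i\partial_{i+1}=0$.
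In $\bar\Xi_{j,j+1}$ they give $t^{-1}\partial_i\partial_{i+1}\partial_i$.
In $\bar\Xi_{j-1,j}$, when $j\geq 3$, they give $t^{-2}\partial_{i+1}\partial_i\partial_{i+1}$.
Hence $\bar\Xi_{j-1,j}=t^{-1}\bar\Xi_{j,j+1}$.
Since $\bar\Xi_{k-1,k}=\Theta\,\partial_{2k+1}$, the formula for $\bar\Xi_{j,j+1}$ follows.

In $\bar\Xi_{j,j}$, two applications of \eqref{eq:leibniz} give
\[
t^{-2}\,\partial_i\partial_{i+1}\alpha_{i+2}\partial_i\partial_{i+1}
=t^{-2}\,\partial_i(X_{i+1}-tX_i)\cdot\partial_{i+1}\partial_i\partial_{i+1}
=-(1+t)\,t^{-2}\,\partial_i\partial_{i+1}\partial_i .
\]
Thus $\bar\Xi_{j,j}=-(1+t)t^{-1}\bar\Xi_{j,j+1}$.
\end{proof}

\subsection{The word in rank $n$}

Assume $n\ge9$.
Let $x$ and $z_0$ be the lifts of $\bar x$ and $\bar z_0$, and let $\ul x$ be a reduced word for $x$.
The beads of $z_0$ lie in distinct rows, and these rows decrease from column $1$ to column $n$.
Let $W_0\cong\mathfrak S_n$ be the parabolic subgroup preserving all rows.
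Then $z_0$ is minimal in $z_0W_0$, and $z_0W_0\subset\fW$.

Renumber the last nine columns as $1,\dots,9$.
Let $Y_1,\dots,Y_9$ be the variables of the corresponding positions in row $0$.
Let $\sigma_i$ be the simple reflection exchanging columns $i$ and $i+1$, with root $Y_i-Y_{i+1}$ and Demazure operator $\delta_i$.
The columns $7,8,9$ are those of rank three, so the lift of $\bar C$ is $C=z_0\langle\sigma_7,\sigma_8\rangle$.

For $1\le i\le4$, put $S_i=\sigma_{5-i}\cdots\sigma_3\sigma_4$; thus $S_1=\sigma_4$.
Define
\[
\ul v=\sigma_6\,\sigma_5\,S_1\;\sigma_7\sigma_6\,\sigma_5\,S_2\;\sigma_5\,S_3\;\sigma_6\,\sigma_5\,S_4\;\sigma_5\;\cdot\;\sigma_6\sigma_7\sigma_6\sigma_8\sigma_7\sigma_6 .
\]
The word $S_1S_2S_3S_4$ is a reduced word for the element $w'$ reversing columns $1,\dots,5$.
The last six letters of $\ul v$ form a reduced word for the element $w''$ reversing columns $6,\dots,9$.
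Put
\[
\ul w=\ul x\,\ul v,\qquad y=z_0w'w''\in\fW .
\]

\begin{lemma}\label{lem:forced}
Let $e$ be a subexpression of $\ul w$ with product $y$.
Its restriction to $\ul x$ has product in $C$.
The five letters $\sigma_5$ of $\ul v$ have type $U0$, and the letters of $S_1,\dots,S_4$ have type $U1$.
\end{lemma}

\begin{proof}
The letters of $\ul v$ lie in $W_0$, so the restriction to $\ul x$ has product in $z_0W_0$.
By Lemma \ref{lem:fast}, this product lies in $C$.

The rest follows the argument of \cite{Wil}.
Number the wires in columns $1,\dots,5$ of row $0$, at the start of $\ul v$, by $1,\dots,5$.
We show, by descending induction on $i=4,\dots,0$, that just after the $(i+1)$-st letter $\sigma_5$ these columns contain
\[
(1,\dots,4-i,\ 5,4,\dots,5-i).
\]
For $i=4$, this is forced by the product being $y$.

Assume it for some $i\ge1$.
No letter of $\ul v$ before $S_i$ touches column $5-i$.
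So wire $5-i$ can be in column $5$ at the stated time only if every letter of $S_i$ has bit $1$ and the next $\sigma_5$ has bit $0$.
Undoing $S_i$ gives the assertion for $i-1$.
The assertion for $i=0$ shows that the first $\sigma_5$ also has bit $0$.

Since $z_0$ is minimal in $z_0W_0$, the wires in columns $1,\dots,5$ have smaller labels than those in columns $6,\dots,9$.
Hence the letters $\sigma_5$ are ascents.
The letters of the $S_i$ are ascents because $S_1S_2S_3S_4$ is reduced.
\end{proof}

\begin{corollary}\label{cor:zero}
The subexpressions of $\ul w$ with product $y$ and defect zero are indexed by $2\le j\le k$.
They contain no $D1$.
The set $U_j$ of letters of type $U0$ consists of the letter $2j+2$ of $\bar{\ul x}$ and the five letters $\sigma_5$ of $\ul v$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:fast} (2), $\ell(x)=\ell(z_0)+3$.
The word $\ul v$ has $25$ letters, and $\ell(y)=\ell(z_0)+16$.
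So \eqref{eq:defect} reads $\df(e)=2(\#U0+\#D1)-12$.

There are five letters $\sigma_5$ of type $U0$.
There is at least one more $U0$ in $\ul x$, because $\ul x$ is reduced and $x\notin C$.
Hence the defect is zero exactly when there is no further $U0$ and no $D1$.
Lemma \ref{lem:three} lists the possible restrictions to $\ul x$.
Each of them does extend to a subexpression with product $y$, since $\ul v$ ends with a reduced word for $w''$.
\end{proof}

\subsection{The intersection form}

\begin{proposition}\label{prop:noncyc}
We have $\det G(\ul w,y)\doteq(k)+(k-1)$.
Every $z\in\fW$ that is the product of a subexpression of $\ul w$ satisfies $\height(z)\le k+n-2$.
\end{proposition}

\begin{proof}
The height bound is \eqref{eq:height}, with $\rho^+=1$, $\rho^-=-k$ and $a=n-3$.

Write $\Xi(U_j,U_{j'})=\Xi_{j,j'}\,\Xi_{\ul v}$, where the two factors come from $\ul x$ and $\ul v$.
We first simplify $\Xi_{\ul v}$.
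By Lemma \ref{lem:forced}, in computing the coefficient of $y$ we may replace each operator $\delta_i$ coming from $S_1,\dots,S_4$ by $-(Y_i-Y_{i+1})^{-1}\sigma_i$.
Move these reflections to the right.
Then $\Xi_{\ul v}$ becomes $\pm\Delta'^{-1}\,O\,\delta_{w''}\,w'$, where
\[
O=\delta_6\,(Y_5-Y_6)\,\delta_7\delta_6\,(Y_4-Y_6)(Y_3-Y_6)\,\delta_6\,(Y_2-Y_6)(Y_1-Y_6).
\]
Here $\Delta'$ and $\Delta''$ denote the Vandermonde products in $Y_1,\dots,Y_5$ and in $Y_6,\dots,Y_9$, and
\[
\delta_{w''}=\Delta''^{-1}\sum_{g\in\langle\sigma_6,\sigma_7,\sigma_8\rangle}\sgn(g)\,g .
\]

By \eqref{eq:leibniz}, $O\,\delta_{w''}=M\,\delta_{w''}$, where $M=O(1)$ is a linear form.
We have
\begin{gather*}
\delta_6(Y_6^2)=Y_6+Y_7,\qquad
\delta_6\bigl(Y_6^2(Y_6+Y_7)\bigr)=(Y_6+Y_7)^2,\\
\delta_7\bigl((Y_6+Y_7)^2\bigr)=2Y_6+Y_7+Y_8,\qquad
\delta_6\bigl(Y_6(2Y_6+Y_7+Y_8)\bigr)=2Y_6+2Y_7+Y_8 .
\end{gather*}
Therefore
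\begin{equation}\label{eq:M}
M\equiv-(2Y_7+Y_8)\pmod{Y_1,\dots,Y_6}.
\end{equation}

For $u\in\langle\sigma_7,\sigma_8\rangle$, we have $u(\Delta'')=\sgn(u)\Delta''$.
It follows that
\[
[y]\Xi(U_j,U_{j'})=\pm\frac1{z_0(\Delta'\Delta'')}\sum_{z\in C}\bigl([z]\Xi_{j,j'}\bigr)\,z(M),
\]
with a sign independent of $j$ and $j'$.
Now $D_y\doteq D_{z_0}\,z_0(\Delta'\Delta'')$.
Also, the polynomial $F_z$ of Lemma \ref{lem:fast} (3) is the same for all $z\in C$.
By Proposition \ref{prop:HW} and Corollary \ref{cor:zero}, after rescaling rows and columns by units, $G(\ul w,y)$ has entries
\begin{equation}\label{eq:entry}
D_{\bar z_0}\sum_{\bar z\in\bar C}\bigl([\bar z]\bar\Xi_{j,j'}\bigr)\,z(M).
\end{equation}

By Lemma \ref{lem:ops}, $\bar\Xi_{j,j'}=\Theta\,\Xi'$, where $\Xi'$ involves only the reflections $s_{2k}$ and $s_{2k+1}$.
Among the group elements occurring in $\Theta$, only $\bar z_0$ lies in $\bar C$, and $[\bar z_0]\Theta\doteq D_{\bar z_0}^{-1}$.
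Hence, up to a common unit, \eqref{eq:entry} is $z_0(\Xi'(M))$.
Here $\Xi'$ acts on $Y_7,Y_8,Y_9$ in place of the rank three variables $X_{2k},X_{2k+1},X_{2k+2}$.

The operator $\Xi'$ has degree $-1$, so it kills $Y_1,\dots,Y_6$.
By \eqref{eq:M}, it remains to compute
\[
\delta_8(2Y_7+Y_8)=1,\qquad
\delta_7\delta_8\bigl((Y_9-tY_7)(2Y_7+Y_8)\bigr)=\delta_7\bigl(-(2+t)Y_7\bigr)=-(2+t).
\]
Thus $G(\ul w,y)$ is equivalent to the symmetric tridiagonal matrix with
\[
G_{j,j}=-(1+t)t^{j-k},\quad G_{j,j+1}=t^{j-k+1}\quad(2\le j<k),\qquad G_{k,k}=-(2+t).
\]

Divide row $j$ by $-t^{j-k}$.
We obtain a matrix of size $k-1$ with diagonal $1+t,\dots,1+t,\,2+t$, in which opposite off-diagonal entries have product $t$.
By \eqref{eq:rec} and linearity in the last row, its determinant is $(k)+(k-1)$.
\end{proof}

\section{Comparison of canonical bases}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sub:proofs}

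\begin{proof}[Proof of Theorem \ref{thm:A}]
The determinant $(l)$ of Proposition \ref{prop:cyc} vanishes at $t=\zeta$, but not at $t=1\in\C$.
Apply Lemma \ref{lem:compare} and the height bound in that proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
First assume that $1+\tau+\cdots+\tau^{p-1}\ne0$.
The matrix of Proposition \ref{prop:cyc} with $l=p$ is then invertible at $t=\tau$ and singular at $t=1\in\mathbb F_p$.
Lemma \ref{lem:compare} gives the required element.

Otherwise, $\tau$ is a primitive $p$-th root of unity.
Take $k=(p+1)/2\ge2$ in Proposition \ref{prop:noncyc}.
The polynomial $(k)+(k-1)$ has the value $2k-1=p$ at $t=1$, so the matrix is singular over $\mathbb F_p$.
The polynomial is nonzero and has degree $k-1<p-1=[\mathbb Q(\tau):\mathbb Q]$.
So the matrix is invertible at $t=\tau$.
Lemma \ref{lem:compare} gives $x\in\fW$ with ${}^\tau d_x\ne{}^pd_x$ and $\height(x)\le k+n-2<p/2+n$.
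\end{proof}

\subsection{Parameters of infinite order}

\begin{corollary}\label{cor:other}
Let $n\ge9$.
There are infinitely many algebraic numbers $\tau$ with $|\tau|>1$ such that ${}^\tau d_x\ne d_x$ for some $x\in\fW$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:noncyc} and Lemma \ref{lem:compare}, the two bases differ at every zero $\tau$ of $(k)+(k-1)$, for any $k\geq 2$.
Such a zero satisfies $\tau\ne1$ and $\tau^{k-1}+\tau^k=2$.
If $|\tau|\le1$, this equation would force $\tau^{k-1}=\tau^k=1$, and hence $\tau=1$.
So $|\tau|>1$.
In particular, $\tau$ satisfies the equation for only one value of $k$.
\end{proof}

\appendix
\section{Conventions for the exotic realization}\label{app}

The table below translates our notation into that of \cite[Definition 3.1]{EH}.
Rescaling a root by a unit does not change the canonical basis \cite[Proposition 2.10]{EH}.
For odd $l$, if $q$ is a primitive $l$-th root of unity, then so is $t=q^{-2}$.

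\begin{table}[h]
\centering
\begin{tabular}{cc}\toprule
Here & \cite{EH}\\ \midrule
$t$ & $q^{-2}$\\
$X_j\ (1\le j\le n)$ & $v_j$\\
$\alpha_i\ (1\le i<n)$ & $\alpha_i$\\
$\alpha_n$ & $q^{-1}\alpha_n$\\
${}^\zeta d_x$ & ${}^qd_x$\\ \bottomrule
\end{tabular}
\end{table}

\end{document}
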